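\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\vtheta}{\boldsymbol{\theta}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\title{Multi-Agent Contract Design with Arbitrary Priors:\\ How to Commission Multiple Agents without Listing Their Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

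\begin{document}
\maketitle

\begin{abstract}
We study Bayesian \emph{hidden-action principal-agent problems} in which each of many agents produces an \emph{individual outcome}, and the principal's reward is a submodular function of all the outcomes. For DR-submodular rewards, Castiglioni, Marchesi, and Gatti compute a dominant-strategy incentive compatible (DSIC) menu of randomized contracts with utility at least $(1-1/e)R-P-\epsilon$, where $R$ and $P$ are the expected reward and payment of any DSIC menu. Their algorithm needs the support of the prior as an explicit list, so it takes exponential time even when types are independent. In this paper, we remove this requirement and determine the complexity of the resulting problem. For \emph{every} prior, accessed through an oracle for its probabilities, and every increasing submodular reward, we implement an exactly DSIC menu with utility at least $\max_{t\in[0,1]}\{(1-e^{-t})R-tP\}-\epsilon$. This guarantee is optimal at every pair $(R,P)$. For fixed $\epsilon$, the running time on an instance of size $|I|$ is $|I|^{O(\log|I|/\log\log|I|)}$. We prove that the exponent is optimal up to a constant factor: even the weaker guarantee $(1-1/e)R-P-1/20$ requires $|I|^{\Omega(\log|I|/\log\log|I|)}$ oracle queries. Finally, we obtain the optimal guarantee in polynomial time when the prior is explicitly listed and when types are independent. In the latter case, each agent is offered a menu that ignores the reports of the others, and the guarantee holds against all Bayesian incentive compatible menus.
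\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{hidden-action principal-agent problem}, a principal benefits from costly actions that are taken by some agents and that cannot be monitored. Only the random outcomes of the actions are visible. The principal therefore steers the agents by means of a \emph{contract}, which ties payments to outcomes. Often, the agents also have \emph{private types} describing their skills and costs. The principal then offers a \emph{menu}, which selects a contract as a function of the types that the agents report.

Consider a firm that hires a sales force. The firm sees what each salesperson sells, and its revenue has diminishing returns as the market saturates. It does not know the abilities of the salespersons, but it has a statistical model of them. The model could say that abilities are independent, or it could be a Bayesian network that correlates people working in the same region. In both cases, the probability of a given profile of types is easy to evaluate, while the number of possible profiles is exponential.

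Castiglioni, Marchesi, and Gatti~\cite{CMG23} introduced \emph{principal-multi-agent problems} with individual outcomes. Their most general result on diminishing returns concerns Bayesian instances with DR-submodular rewards. It provides a DSIC menu with utility at least
\begin{equation}\label{eq:old}
(1-1/e)\,R_\Gamma-P_\Gamma-\epsilon
\end{equation}
for every DSIC menu $\Gamma$, where $R_\Gamma$ and $P_\Gamma$ are the expected reward and payment of $\Gamma$. The menu comes from a linear program with a block of variables for each type profile in the support of the prior. Hence, the result gives an efficient algorithm only when this support is small, which excludes both statistical models above. In this paper, we ask what can be achieved, and in how much time, with no restriction on the prior.

\subsection{Original Contributions}

Our results are stated in terms of the function
\begin{equation}\label{eq:phi}
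\Phi(R,P):=\max_{t\in[0,1]}\big\{(1-e^{-t})R-tP\big\}=\int_0^1\big(e^{-t}R-P\big)_+\,dt ,
\end{equation}
where $(x)_+:=\max\{x,0\}$. It equals $(1-1/e)R-P$ when $P\le R/e$, and it is strictly larger otherwise. For $R/e\le P\le R$, it equals $R-P-P\ln(R/P)$. In particular, it is positive whenever $P<R$, whereas \eqref{eq:old} says nothing once $P_\Gamma\ge(1-1/e)R_\Gamma$.

After describing the model in Section~\ref{sec:model}, in Section~\ref{sec:reduction} we develop the tools that split the design of a menu into single-agent problems, one for each agent and each profile of reports of the others.

Section~\ref{sec:arbitrary} contains our main results, on arbitrary priors. We begin with two negative results. First, no algorithm making subexponentially many queries improves on $\Phi$ at any pair $(R,P)$ (Theorem~\ref{thm:frontier}). Second, the polynomial-time result of~\cite{CMG23} \emph{cannot} be extended to priors given by an oracle: attaining \eqref{eq:old} with $\epsilon=1/20$ requires $|I|^{\Omega(\log|I|/\log\log|I|)}$ queries (Theorem~\ref{thm:time}). Then, we give an algorithm that matches both bounds (Theorem~\ref{thm:main}). For every prior and every fixed $\epsilon>0$, it implements an exactly DSIC menu with utility at least $\Phi(R_\Gamma,P_\Gamma)-\epsilon$ in time $|I|^{O(\log|I|/\log\log|I|)}$. It only needs the reward to be increasing and submodular, while the negative results already hold for DR-submodular rewards.

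In Section~\ref{sec:poly}, we show that the same guarantee can be reached in time polynomial in the input size and $1/\epsilon$ in two cases. The first is that of explicitly listed priors (Corollary~\ref{cor:explicit}), which is the setting of~\cite{CMG23}. The second is that of independent types (Theorem~\ref{thm:indep}), where our DSIC menu also competes with all Bayesian incentive compatible menus.

We do not determine the best dependence on $\epsilon$ in Theorem~\ref{thm:main}, and we do not consider the supermodular rewards that are also studied in~\cite{CMG23}.

\subsection{Related Works}

\paragraph{Works on Bayesian Contract Design.}
Menus of randomized contracts for a single agent are due to Castiglioni et al.~\cite{CMG22}; see also Gan et al.~\cite{GHWX22}. Our Lemma~\ref{lem:menus} restates their linear formulation, together with the treatment of irregular solutions in~\cite{CMG23}. For many agents, the closest work is~\cite{CMG23}. Cacciamani et al.~\cite{CBCG24} allow a joint outcome, with an explicit representation of the profiles of types and actions. Bollini et al.~\cite{BCM26} study task assignment with independent types, either for one task or for a constant number of agents. Oracle access to a correlated prior is a standard model in auction design~\cite{Ronen01,DFK11}.

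\paragraph{Works on Submodular Rewards Minus Costs.}
The function $\Phi$ is known from submodular optimization. Sviridenko et al.~\cite{SVW17} obtained the bound for $t=1$, and Feldman~\cite{Feldman21} obtained it for every $t\in[0,1]$ by distorting the continuous greedy algorithm~\cite{CCPV11} over time. We use his distortion. Deng et al.~\cite{Deng24} showed that one run of distorted greedy achieves the bounds for all $t$ at once, and applied this to welfare in procurement auctions with one cost per seller. Matching hardness results appear in~\cite{Feldman21,BF22}. Theorem~\ref{thm:frontier} is a version of these for contracts, and it uses a hidden optimum in the style of Mirrokni et al.~\cite{MSV08}. Submodular functions of independent random outcomes were optimized by Asadpour and Nazerzadeh~\cite{AN16}. What is new here is that $\Phi$ can be reached for the principal's utility under an arbitrary prior, together with the time that this takes.

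\paragraph{Works Related to Our Techniques.}
We turn an algorithm with few rounds of local communication into one with few queries, as in Parnas and Ron~\cite{PR07}. Lower bounds of order $\log n/\log\log n$ on the number of \emph{rounds} are known for distributed covering and packing, with $n$ the degree~\cite{KMW16}, and for parallel submodular maximization~\cite{BS18}. Their layered instances inspired ours, but they do not imply superpolynomial bounds on the number of \emph{queries}. Our hard rewards have exponentially many prescribed sets of low value, like the matroids of Balcan and Harvey~\cite{BH18}. Our sets overlap too much for their construction to apply. We use products of generic linear forms instead, and analyze them through the robust-sunflower argument of Rossman~\cite{Rossman14}.

\section{The Bayesian Principal--Multi--Agent Problem}\label{sec:model}

We follow the notation of~\cite{CMG23}. An instance $I=(N,\Theta,\Omega,A)$ has a set $N=[n]$ of agents, a finite set $\Theta$ of types, a finite set $\Omega\subset\R_+^q$ of outcomes, and a set $A$ of $\ell$ actions. When agent $i$ of type $\theta$ plays $a$, they bear a cost $c_{i,\theta,a}\in[0,1]$, and their outcome is drawn from $F_{i,\theta,a}\in\Delta_\Omega$, independently of the other outcomes. There is a \emph{null action} that costs $0$ to all agents and types. The profile of types $\vtheta\in\Theta^n$ is drawn from a prior $\lambda$. The principal's reward for the outcomes $\vomega\in\Omega^n$ is $g(\vomega)$, where $g:\R_+^{nq}\to\R$. We write $R_{\vtheta,\va}$ for the expected reward under types $\vtheta$ and actions $\va\in A^n$.

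\subsection{Menus and Principal's Optimization Problem}

A \emph{payment scheme} for agent $i$ is a vector $p_i\in\R_+^\Omega$. An action is \emph{incentive compatible} (IC) for type $\theta$ under $p_i$ if it maximizes $\langle F_{i,\theta,a},p_i\rangle-c_{i,\theta,a}$ over $a\in A$. Because of the null action, an IC action has non-negative utility. A \emph{contract} $(p,\va)$ gives each agent a payment scheme and a recommended action. A \emph{menu of randomized contracts} $\Gamma$ maps each reported profile $\vtheta$ to a finitely supported distribution over contracts, in which each $a_i$ is IC for $\theta_i$ under $p_i$. The agents act after seeing their payment schemes.

An \emph{individual menu} for agent $i$ maps each type $\theta$ to a finitely supported distribution over pairs $(p_i,a)$ such that $a$ is IC for $\theta$ under $p_i$. It is \emph{truthful} if no type gains in expectation by reporting another type and then best-responding to the scheme that is drawn. Once $\vtheta_{-i}$ is fixed, a menu $\Gamma$ induces an individual menu for agent $i$. We say that $\Gamma$ is \emph{dominant-strategy incentive compatible} (DSIC) if all these individual menus are truthful.\footnote{The formulation in~\cite{CMG23} constrains only the true profiles in $\supp(\lambda)$. Our guarantees also hold against such menus. For a fixed $\vtheta_{-i}$, one obtains a truthful individual menu by giving each zero-probability type its favorite distribution over schemes among those of the positive-probability types.} For independent types, $\Gamma$ is \emph{Bayesian incentive compatible} (BIC) if, for each $i$, the individual menu obtained by drawing $\vtheta_{-i}$ from the prior is truthful.

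We let $R_\Gamma$ and $P_\Gamma$ be the expected reward and the expected total payment when the agents report truthfully and follow the recommendations. The principal wants to maximize the \emph{utility} $R_\Gamma-P_\Gamma$ over DSIC menus.

\subsection{On the Representation of Rewards and Priors}

We write $\vee$ and $\wedge$ for the component-wise maximum and minimum.

\begin{assumption}[Submodular rewards]\label{ass:sub}
The function $g$ is increasing, it satisfies $g(\mathbf 0)\ge0$, and it is at most $1$ on $\Omega^n$. Moreover, $g(\vomega)+g(\vomega')\ge g(\vomega\vee\vomega')+g(\vomega\wedge\vomega')$ for all $\vomega,\vomega'\in\R_+^{nq}$.
\end{assumption}

A function $f$ on a box is \emph{DR-submodular} if $f(v+v'')-f(v)\ge f(v'+v'')-f(v')$ whenever $v\le v'$, $v''\ge0$, and the four points lie in the box. This is equivalent to being submodular and concave in each coordinate~\cite{Bian17}. Thus, Assumption~\ref{ass:sub} drops the concavity required in~\cite{CMG23}.

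The size $|I|$ is the number of bits needed to write $N,\Theta,\Omega,A$, the costs, and the outcome distributions. The functions $g$ and $\lambda$ are accessed through oracles. The \emph{reward oracle} evaluates $g$ at a given point of $\R_+^{nq}$, to any requested precision. The \emph{prior oracle} returns $\lambda_{\vtheta}$, a number of $\poly(|I|)$ bits, for a given $\vtheta\in\Theta^n$. Our algorithm only uses the conditional distributions $\lambda(\cdot\mid\vtheta_{-i})$. Hence, it is enough to know $\lambda$ up to a normalizing constant, as is the case for Markov random fields.

Since a menu is an exponentially large object, it has to be described by a procedure.

\begin{definition}[Implementing a menu]
An algorithm \emph{implements} a menu as follows. It first draws a random \emph{seed}, which fixes the menu. Then, given any reported profile, it samples a contract from the distribution that the menu assigns to that profile. Its running time and its number of queries are worst-case bounds for one profile, including any preprocessing.
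\end{definition}

\section{Reducing Menus to Single-Agent Problems}\label{sec:reduction}

We call \emph{line} a pair $L=(i,\vtheta_{-i})$ such that $\vtheta_{-i}$ has positive probability, and we say that it \emph{contains} the profiles $(\theta,\vtheta_{-i})$ for $\theta\in\Theta$. Suppose that we choose a truthful individual menu for every line, and zero payments for all the other pairs $(i,\vtheta_{-i})$. By drawing from the $n$ relevant individual menus independently, we get a DSIC menu. The difficulty is to coordinate these exponentially many choices, so that the outcomes of different agents are not redundant.

\subsection{Preliminaries on Individual Menus}

Let $A_{i,\theta}$ be the set of actions that are IC for type $\theta$ of agent $i$ under some payment scheme. Let $K_i$ be the set of pairs $z=(\xi,y)$, with $\xi_\theta\in\Delta_A$ and $y_{\theta,a}\in\R_+^\Omega$, such that $\xi_{\theta,a}$ and $y_{\theta,a}$ vanish for $a\notin A_{i,\theta}$ and, for all $\theta,\theta'\in\Theta$,
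\begin{equation}\label{eq:K}
\sum_{a\in A}\big(\langle F_{i,\theta,a},y_{\theta,a}\rangle-c_{i,\theta,a}\,\xi_{\theta,a}\big)\ \ge\ \sum_{a\in A}\max_{a'\in A}\big\{\langle F_{i,\theta,a'},y_{\theta',a}\rangle-c_{i,\theta,a'}\,\xi_{\theta',a}\big\}.
\end{equation}
With one extra variable for each maximum, $K_i$ is described by a linear system of polynomial size. We let $\pay_\theta(z):=\sum_a\langle F_{i,\theta,a},y_{\theta,a}\rangle$.

\begin{lemma}\label{lem:menus}
\emph{(i)} For every truthful individual menu of agent $i$, there is $z=(\xi,y)\in K_i$ such that each type $\theta$ has recommendation distribution $\xi_\theta$ and expected payment $\pay_\theta(z)$.

\emph{(ii)} Given $z=(\xi,y)\in K_i$ and $\epsilon'\in(0,1)$, one can compute in polynomial time a truthful individual menu in which each type $\theta$ has a recommendation distribution within total variation distance $\epsilon'$ of $\xi_\theta$, and expected payment at most $\pay_\theta(z)+\epsilon'$.
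\end{lemma}

\subsection{Preliminary Technical Results}

In our algorithm, each line repeatedly receives weights on the pairs $(\theta,a)$ and selects a point of $K_i$. A weight will be reliable only up to about $Q$ times the probability that the line selected in the previous round. The following selection rule loses only $Q$ rounds per coordinate in spite of this limit.

\begin{lemma}\label{lem:leader}
Let $K$ be a convex set and $\mathcal E$ a finite set. Let $\xi:K\to[0,1]^{\mathcal E}$ and $C:K\to\R_+$ be affine, let $Q\ge2$ be an integer, and let $w^1,\dots,w^T\in\R_+^{\mathcal E}$. Denote by $w^{s,j}_e$ the $j$-th largest of $w^1_e,\dots,w^s_e$. Suppose that each $z^s$ maximizes over $K$ the concave function
\begin{equation}\label{eq:J}
J_s(z):=\sum_{e\in\mathcal E}\sum_{j=1}^s w_e^{s,j}\min\big\{\xi_e(z),Q^{j-1-Q}\big\}-s\,C(z).
\end{equation}
Put $\xi^s:=\xi(z^s)$, and let $\xi^0\in\R_+^{\mathcal E}$ be arbitrary. Then, for every $z\in K$,
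\[
\sum_{s=1}^T\Big(\big\langle w^s,\ \xi^s\wedge(Q\xi^{s-1}+Q^{-Q}\one)\big\rangle-C(z^s)\Big)\ \ge\ \sum_{e\in\mathcal E}\xi_e(z)\sum_{j=Q+1}^{T}w_e^{T,j}-T\,C(z).
\]
\end{lemma}

The weights come from a continuous relaxation of the reward. Given $\mu\in\R_+^{N\times\Omega}$, mark each pair $(i,\omega)$ independently with probability $1-e^{-\mu_{i,\omega}}$. Let $Z_i$ be the component-wise maximum of the outcomes marked for agent $i$, or $\mathbf 0$ if there is none, and let
\[
G(\mu):=\E\,g(Z),\qquad Z:=(Z_1,\dots,Z_n).
\]
We write $\omega^{(i)}\in\R_+^{nq}$ for the vector equal to $\omega$ in block $i$ and to zero elsewhere, and $\nabla_iG$ for the gradient of $G$ with respect to $\mu_i$.

\begin{lemma}\label{lem:relax}
Under Assumption~\ref{ass:sub}, the following hold.
\begin{enumerate}
\item[(i)] The derivative $\partial_{i,\omega}G(\mu)$ equals $\E[g(Z\vee\omega^{(i)})-g(Z)]$, and the quantity in brackets lies in $[0,1]$. The derivative is non-increasing in $\mu$.
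\item[(ii)] Let $F_1,\dots,F_n\in\Delta_\Omega$, and let $R$ be the expected reward when the outcomes $\omega_i\sim F_i$ are independent. Then $G(F_1,\dots,F_n)\le R$.
\item[(iii)] For the same $F_i$ and $R$, there are $\pi_1,\dots,\pi_n\ge0$ with $\sum_i\pi_i\le1$ such that, for every $\mu$,
\[
R\le G(\mu)+\sum_{i\in N}\min\big\{\pi_i,\langle\nabla_iG(\mu),F_i\rangle\big\}.
\]
\end{enumerate}
\end{lemma}

\section{Principal-Multi-Agent Problems with Arbitrary Priors}\label{sec:arbitrary}

In Section~\ref{sec:hard}, we prove limits on both the guarantee and the running time. In Section~\ref{sec:algo}, we give an algorithm that meets both.

\subsection{Inapproximability Results}\label{sec:hard}

The first result shows that $\Phi$ is the right target, even without private types.

\begin{theorem}\label{thm:frontier}
Fix rational $R,P\in[0,1]$ and $\delta\in(0,1/2)$. For every $n$, there is a distribution over instances with $n$ agents, one type, a constant number of actions, and DR-submodular rewards, with the following properties. Each instance has a contract with expected reward at least $R-\delta$ and payment $P$. Every algorithm making $e^{o(n)}$ queries obtains expected utility at most $\Phi(R,P)+o(1)$.
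\end{theorem}

The second result shows that some restriction on the prior is necessary for a polynomial running time. It does not depend on any complexity assumption.

\begin{theorem}\label{thm:time}
Suppose that, on every instance with DR-submodular rewards, an algorithm implements with probability at least $1/2$ a DSIC menu whose utility is at least $(1-1/e)R_\Gamma-P_\Gamma-1/20$ for every DSIC menu $\Gamma$. Then, on infinitely many instances $I$, the algorithm makes
\[
|I|^{\Omega(\log|I|/\log\log|I|)}
\]
oracle queries. This holds even if it can also sample from $\lambda$, and even if $\lambda$ is within total variation distance $o(1)$ of a known product distribution.
\end{theorem}

The proof is in Appendix~\ref{app:time}, and its idea is as follows. Each line has a hidden \emph{option}, which is essentially the only way to buy useful work there without paying large rents. The option consists of $D=\Theta(\log|I|/\log\log|I|)$ pairs of digits. To learn the $j$-th pair, one must know the $(j-1)$-th pair on $n^{\Omega(1)}$ neighboring lines. This forces $n^{\Omega(D)}$ queries. The main work is to build a submodular reward under which the labor bought through every wrong option is almost worthless.

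\subsection{Approximation Algorithm}\label{sec:algo}

For $\vtheta\in\Theta^n$ and $x\in\R_+^{N\times A}$, let $G_{\vtheta}(x):=G(\mu)$ with $\mu_i=\sum_ax_{i,a}F_{i,\theta_i,a}$. Given $\epsilon\in(0,1)$, let $Q$ be the least integer such that $Q\ge2$ and $Q^Q\ge n\ell$, and set
\[
H:=\lceil6/\epsilon\rceil,\qquad T:=HQ,\qquad\eta:=\frac1{HT},\qquad\beta_h:=\Big(1+\frac1H\Big)^{h-H-1}.
\]

Algorithm~\ref{alg:main} defines the menu through a process with $H$ phases of $T$ rounds each. In round $s$, each line $L=(i,\vtheta_{-i})$ selects a point $z^s_L\in K_i$. For $\vtheta\in\supp(\lambda)$, we let $\xi^s_{i,a}(\vtheta)$ be the probability that $z^s_{(i,\vtheta_{-i})}$ assigns to action $a$ for type $\theta_i$. We put $\xi^0:=0$ and $x^s(\vtheta):=\eta\sum_{s'\le s}\xi^{s'}(\vtheta)$.

\begin{algorithm}[ht]
\caption{The process that defines the menu}\label{alg:main}
\begin{algorithmic}[1]
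\For{each phase $h=1,\dots,H$ and each round $s=(h-1)T+1,\dots,hT$}
\For{each profile $\vtheta\in\supp(\lambda)$}
\State $\tilde x^s(\vtheta)\gets x^{s-1}(\vtheta)+\eta\big(Q\,\xi^{s-1}(\vtheta)+Q^{-Q}\one\big)$
\State $\hat w^s(\vtheta)\gets$ a sample estimate of $\nabla G_{\vtheta}(\tilde x^s(\vtheta))$, with entries in $[0,1]$
\EndFor
\For{each line $L=(i,\vtheta_{-i})$}
\State $w^s_{\theta,a}\gets\beta_h\,\lambda(\theta\mid\vtheta_{-i})\,\hat w^s_{i,a}(\theta,\vtheta_{-i})$ for all $\theta,a$, or $0$ if $\lambda(\theta\mid\vtheta_{-i})=0$
\State Select $z^s_L\in K_i$ as in Lemma~\ref{lem:leader}, using only the weights of phase $h$ and $C(z)=\sum_\theta\lambda(\theta\mid\vtheta_{-i})\,\pay_\theta(z)$
\EndFor
\EndFor
\State Give each line $L$ the individual menu of Lemma~\ref{lem:menus}(ii) for $z=\eta\sum_sz^s_L$ and $\epsilon'=1/(2nH)$
\end{algorithmic}
\end{algorithm}

The gradient is evaluated at an extrapolated point, obtained by repeating the previous step $Q$ more times. Thus, it remains a valid lower bound on marginal values when all the lines move at once, as long as we only count growth by a factor of $Q$. The extrapolation is harmless because there are many more than $Q$ rounds. The process is never run in full: information travels through one line per round, so the contract at a profile depends only on nearby profiles. This leads to our main positive result.

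\begin{theorem}\label{thm:main}
For every instance satisfying Assumption~\ref{ass:sub}, every prior given by an oracle, and all $\epsilon,\delta\in(0,1)$, the menu defined by Algorithm~\ref{alg:main} is DSIC for every seed. With probability at least $1-\delta$ over the seed, its utility is at least
\[
\Phi(R_\Gamma,P_\Gamma)-\epsilon\qquad\text{for every DSIC menu }\Gamma .
\]
It can be implemented in time $(n|\Theta|)^{H^2Q}\cdot\poly(|I|,1/\epsilon,\log(1/\delta))$. For fixed $\epsilon$ and $\delta$, this is $|I|^{O(\log|I|/\log\log|I|)}$.
\end{theorem}

\section{Principal-Multi-Agent Problems with Explicit or Independent Priors}\label{sec:poly}

In this section, we identify two cases in which Theorem~\ref{thm:time} can be circumvented. When the support of the prior is listed in the input, as in~\cite{CMG23}, there are only polynomially many profiles and lines.

\begin{corollary}\label{cor:explicit}
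Under Assumption~\ref{ass:sub}, if $\supp(\lambda)$ is given explicitly, then a menu with the guarantees of Theorem~\ref{thm:main} can be computed in time polynomial in $|I|$, $|\supp(\lambda)|$, $1/\epsilon$, and $\log(1/\delta)$.
\end{corollary}

When types are independent, the support can be exponentially large, but all the lines of an agent can be merged into one.

\begin{theorem}\label{thm:indep}
Under Assumption~\ref{ass:sub}, suppose that $\lambda$ is the product of given distributions $\lambda_1,\dots,\lambda_n$. In time polynomial in the input size, $1/\epsilon$, and $\log(1/\delta)$, one can compute one truthful individual menu for each agent, with the following property. With probability at least $1-\delta$, the DSIC menu that offers them independently has utility at least $\Phi(R_\Gamma,P_\Gamma)-\epsilon$ for every BIC menu $\Gamma$.
\end{theorem}

By Theorem~\ref{thm:frontier}, both guarantees are optimal. In particular, with independent types, an efficient principal loses nothing in the worst-case guarantee by dealing with each agent separately.

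\appendix

\section{Proofs Omitted from Section~\ref{sec:reduction}}

\begin{proof}[Proof of Lemma~\ref{lem:menus}]
(i) Let $\xi_{\theta,a}$ be the probability that type $\theta$ is recommended $a$, and let $y_{\theta,a}$ be the expectation of $p_i$ times the indicator of this event. The left-hand side of \eqref{eq:K} is the truthful utility of $\theta$. The right-hand side is the best utility that $\theta$ gets by reporting $\theta'$ and choosing an action based on the recommendation alone. Hence, \eqref{eq:K} holds.

(ii) For each $\theta$ and $a\in A_{i,\theta}$, compute by linear programming a scheme $p^{\theta,a}$ under which $a$ is IC for $\theta$. Let $B$ be the largest entry of these schemes. Consider the individual menu that draws one such pair $(\theta,a)$ uniformly, regardless of the report, and offers $p^{\theta,a}$. It recommends $a$ if the report is $\theta$, and an IC action for the reported type otherwise. This menu is truthful, so it gives a point $z^\circ\in K_i$.

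Let $(\xi',y'):=(1-\tau)z+\tau z^\circ\in K_i$, with $\tau:=\epsilon'/(1+B)$. Then $\xi'_{\theta,a}>0$ exactly when $a\in A_{i,\theta}$. Offer type $\theta$ the pair $(y'_{\theta,a}/\xi'_{\theta,a},a)$ with probability $\xi'_{\theta,a}$. For $\theta'=\theta$, each term on the left of \eqref{eq:K} is at most the corresponding term on the right. So all of them are equal, and the recommendations are IC. For $\theta'\ne\theta$, Constraint~\eqref{eq:K} is truthfulness. The two error bounds follow from $\tau\le\epsilon'$ and $\tau B\le\epsilon'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leader}]
We refine the be-the-leader argument~\cite{KV05}. Let $u_j:=Q^{j-Q}$ and $k_s(e,t):=|\{s'\le s:w^{s'}_e>t\}|$. Then
\[
J_s(z)=\sum_e\int_0^\infty\sum_{j=0}^{k_s(e,t)-1}\min\{\xi_e(z),u_j\}\,dt-s\,C(z).
\]
Let $V_s:=\max_KJ_s$, with $J_0:=0$. Fix $s\ge1$, and let $j_e$ be the least $j\ge0$ such that $u_j>\xi^{s-1}_e$. Notice that $u_{j_e}\le Q\xi^{s-1}_e+Q^{-Q}$. We claim that
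\begin{equation}\label{eq:slack}
V_{s-1}\ \ge\ J_{s-1}(z^s)+\sum_e\int_0^\infty\one\{k_{s-1}(e,t)>j_e\}\,(\xi^s_e-u_{j_e})_+\,dt .
\end{equation}
For $s=1$, both sides are $0$. For $s>1$, replace every term $\min\{\xi_e(z),u_{j_e}\}$ of $J_{s-1}$ with $\xi_e(z)$. The new function is concave. Since $\xi_e^{s-1}<u_{j_e}$, it coincides with $J_{s-1}$ on an initial part of the segment from $z^{s-1}$ to $z^s$. Therefore, its maximum on this segment is attained at $z^{s-1}$ and equals $V_{s-1}$. Evaluating it at $z^s$ gives \eqref{eq:slack}.

Next, $k_s(e,t)-k_{s-1}(e,t)=\one\{t<w^s_e\}$. Writing $k$ for $k_{s-1}(e,t)$ and using \eqref{eq:slack}, we get
\[
V_s-V_{s-1}\le\sum_e\int_0^{w^s_e}\Big(\min\{\xi^s_e,u_k\}-\one\{k>j_e\}(\xi^s_e-u_{j_e})_+\Big)\,dt-C(z^s).
\]
Whether $k\le j_e$ or $k>j_e$, the integrand is at most $\min\{\xi^s_e,u_{j_e}\}$. By summing over $s$, the left-hand side of the statement is at least $V_T\ge J_T(z)$. Finally, for $j>Q$ the minimum in \eqref{eq:J} equals $\xi_e(z)$, and the terms with $j\le Q$ are non-negative.
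\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
For $\vomega\le\vomega'$ and any $v\in\R_+^{nq}$, submodularity applied to $\vomega\vee v$ and $\vomega'$, together with monotonicity, gives
\begin{equation}\label{eq:dim}
g(\vomega\vee v)-g(\vomega)\ \ge\ g(\vomega'\vee v)-g(\vomega').
\end{equation}

(i) The derivative is $e^{-\mu_{i,\omega}}$ times the expected effect of marking $(i,\omega)$, which is the stated expression. By \eqref{eq:dim}, the quantity in brackets is non-increasing in $Z$, and it is at most $g(\omega^{(i)})-g(\mathbf 0)\le1$. Moreover, $Z$ increases with $\mu$ under the natural coupling.

(ii) Replace $Z_i$ with a draw from $F_i$, one agent at a time. With the other blocks fixed, let $\varphi$ be the reward as a function of block $i$. By \eqref{eq:dim}, $\varphi(Z_i)-\varphi(\mathbf 0)$ is at most the sum of $\varphi(\omega)-\varphi(\mathbf 0)$ over the marked $\omega$. Each $\omega$ is marked with probability at most $F_{i,\omega}$. So $\E\varphi(Z_i)\le\sum_\omega F_{i,\omega}\varphi(\omega)$, and no replacement decreases the expected reward.

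(iii) Draw $\omega_i\sim F_i$ independently of each other and of $Z$. Let $\vomega_{\le i}$ be $\vomega$ with the blocks after $i$ set to zero, and let $\pi_i:=\E[g(\vomega_{\le i})-g(\vomega_{\le i-1})]$. These numbers are non-negative and sum to $R-g(\mathbf 0)\le1$. We have
\[
g(\vomega)\le g(Z\vee\vomega)=g(Z)+\sum_i\big(g(Z\vee\vomega_{\le i})-g(Z\vee\vomega_{\le i-1})\big).
\]
By \eqref{eq:dim}, the $i$-th term is at most $g(\vomega_{\le i})-g(\vomega_{\le i-1})$, and also at most $g(Z\vee\omega_i^{(i)})-g(Z)$. Taking expectations concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:frontier}}\label{app:frontier}

We start with a lemma that is used in both negative results. Fix $\delta\in(0,1/2)$ and $\Lambda:=\lceil4\ln(1/\delta)/\delta\rceil$. Given a finite set $\cL$ of \emph{labels}, let $E:=N\times\cL\times[\Lambda]$. We call the third component of an element its \emph{tag}. A \emph{cover function} is a function $f:[0,\Lambda]^E\to\R_+$ of the form
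\[
f(v)=\min_X\Big\{c(X)+\frac1n\sum_{e\notin U(X)}v_e\Big\},
\]
where $(c(X),U(X))$ ranges over finitely many pairs with $c(X)\ge0$ and $U(X)\subseteq E$. Such a function is increasing and concave.

For each $(i,u)\in N\times\cL$, draw a \emph{secret tag} uniformly and independently. For $v\in[0,1]^E$, let $v^+$ be $v$ with the entries of the secretly tagged elements multiplied by $\Lambda$. We use the Chernoff bound in this form: a sum of independent $[0,1]$-valued variables with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

\begin{lemma}\label{lem:hide}
Let $f$ be a DR-submodular cover function, and let $g_0(v):=\min\{1-\delta,1-e^{-f(v)}\}$. There is a function $g:[0,1]^E\to[0,1]$, depending on the secret tags, such that:
\begin{enumerate}
\item[(i)] $g$ is increasing and DR-submodular;
\item[(ii)] $g(v)\ge\min\{1,f(v^+)/\Lambda\}-\delta$ for every $v$;
\item[(iii)] for each fixed $v$, we have $g(v)=g_0(v)$ with probability at least $1-e^{-\delta n/12}$.
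\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y(v):=f(v^+)/\Lambda$ and $W(v):=f(v)-Y(v)$. The function $Y$ is increasing and DR-submodular. We have $W\ge0$, since $f(v^+)\le f(\Lambda v)\le\Lambda f(v)$. If one entry of $v$ grows by $t$, then the same entry of $v^+$ grows by at most $\Lambda t$. By concavity, $Y$ grows by at most the effect on $f$ of an increase by $t$ at $v^+$. This is at most the effect at $v$, since $v\le v^+$. So $W$ is increasing.

Let $\kappa(t):=e^{-t}$ for $t\le\delta$, and $\kappa(t):=e^{-\delta}(1+\delta-t)_+$ for $t\ge\delta$. Define
\[
\Psi(W,Y):=1-e^{-W}\kappa(Y),\qquad g(v):=\min\{1-\delta,\Psi(W(v),Y(v))\}.
\]

(i) The function $\kappa$ is non-negative, non-increasing, and convex. Hence, $\Psi$ is increasing and DR-submodular on $\R_+^2$. Moreover, $e^t\kappa(t)$ is non-increasing, so $\Psi$ is also an increasing function of the pair $(W+Y,Y)$.

Take $v\le v'$ and an increment $v''\ge0$. Let $\mathbf p\le\mathbf p'$ be the values of $(W,Y)$ at $v$ and $v'$, and let $\Delta,\Delta'\ge0$ be their changes when $v''$ is added. Since $f$ and $Y$ are DR-submodular, $\Delta'_W+\Delta'_Y\le\Delta_W+\Delta_Y$ and $\Delta'_Y\le\Delta_Y$. Therefore,
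\[
\Psi(\mathbf p'+\Delta')-\Psi(\mathbf p')\le\Psi(\mathbf p+\Delta')-\Psi(\mathbf p)\le\Psi(\mathbf p+\Delta)-\Psi(\mathbf p).
\]
Truncating an increasing DR-submodular function at a constant preserves both properties.

(ii) This follows from $W\ge0$ and $\kappa(t)\le(1+\delta-t)_+$.

(iii) If $f(v)\ge\ln(1/\delta)$, then $g(v)=g_0(v)=1-\delta$, because $\kappa(t)\le e^{-t}$. Otherwise, let $X$ attain the minimum in $f(v)$. Then $Y(v)\le f(v)/\Lambda+\Sigma/n$, where $\Sigma$ is the sum of $v_e$ over the secretly tagged $e\notin U(X)$. We have $f(v)/\Lambda\le\delta/4$ and $\E\Sigma\le nf(v)/\Lambda\le\delta n/4$. By the Chernoff bound, $Y(v)\le\delta$ with the required probability, and in this case $g(v)=g_0(v)$.
\end{proof}

We regard $g$ as a reward function by giving each agent one outcome coordinate for each pair in $\cL\times[\Lambda]$, and by truncating the coordinates at $1$. This preserves property~(i). The unit vector of the pair $(u,\tau)$ is called the \emph{product} $(u,\tau)$.

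Consider an algorithm making at most $B$ queries, and count the realized outcomes as one more query. A run in which $g_0$ answers the queries is independent of the secret tags. It coincides with the real run until the first query on which $g\ne g_0$. So, by~(iii),
\begin{equation}\label{eq:detect}
\Pr[\,g\ne g_0\text{ at the realized outcomes}\,]\le(B+1)\,e^{-\delta n/12}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
Apply Lemma~\ref{lem:hide} with one label and $f(v)=\frac1n\sum_ev_e$, and use the reward $R\cdot g$. The null action yields $\mathbf 0$. For each product, there is an action that yields it with certainty and costs $P/n$. Paying each agent $P/n$ for their secretly tagged product gives payment $P$ and reward at least $R(1-\delta)$, by Lemma~\ref{lem:hide}(ii). On the other hand, if a fraction $t$ of the agents work, then the payment is at least $tP$, and the reward computed with $g_0$ is at most $R(1-e^{-t})$. The statement follows from \eqref{eq:phi} and \eqref{eq:detect}.
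\end{proof}

\section{Proof of Theorem~\ref{thm:time}}\label{app:time}

We fix $\delta:=1/100$, so that $\Lambda$ is a constant. Given a large integer $D$, we set
\[
r:=4D,\qquad d:=r^3,\qquad k:=\text{a prime in }[d^{13},2d^{13}],\qquad n:=k^{3r},\qquad b:=k^r-1 .
\]
All asymptotic notation refers to $D\to\infty$. We let $\F$ be the field with $k$ elements, and we take $\cL:=\F^{2D}$ as the set of labels.

\subsection{Submodular Functions with Many Sets of Low Value}

Given a finite family $(B_\nu)$ of subsets of $E$ and a set $J$ of indices, we write $B_J:=\bigcap_{\nu\in J}B_\nu$, with $B_\varnothing:=E$.

\begin{lemma}\label{lem:flats}
Suppose that $|B_J|\le n\,d^{-6r}/2$ whenever $|J|=r+1$. Then there is a cover function $f$ such that:
\begin{enumerate}
\item[(i)] $f$ is DR-submodular;
\item[(ii)] $f(\one_S)\le2\Lambda|J|/r^2+|S\setminus\bigcup_{\nu\in J}B_\nu|/n$ for all $S\subseteq E$ and all $J$;
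\item[(iii)] $f(\Lambda\one_S)/\Lambda\ge|S|/n-6/d$, provided that $|S|\le n$ and $|S\cap B_J|\le3n\,d^{-3|J|}$ for all $J$ with $1\le|J|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP_j$ be the space of real homogeneous polynomials of degree $j$ in $d$ variables, and let $M:=\dim\cP_r\le d^r$. Choose linear forms $l_\nu\in\cP_1$ whose coefficients are algebraically independent over $\mathbb Q$. For $|J|\le r$, put $l_J:=\prod_{\nu\in J}l_\nu$ and $V_J:=l_J\cdot\cP_{r-|J|}\subseteq\cP_r$. Notice that $V_J$ shrinks as $J$ grows.

A \emph{generator} of a subspace $X\subseteq\cP_r$ is an inclusion-minimal set $J$ such that $|J|\le r$ and $V_J\subseteq X$. We define $f$ by letting $X$ range over the subspaces of $\cP_r$, with
\[
U(X):=\bigcup_{J\text{ generator of }X}B_J,\qquad c(X):=\Lambda\,\psi\Big(\frac{\dim X}{M}\Big),\qquad\psi(t):=2t-t^2 .
\]
Equivalently, $U(X)$ is the union of all the $B_J$ with $|J|\le r$ and $V_J\subseteq X$. So it grows with $X$.

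\medskip\noindent\emph{Claim: a subspace has at most $d^{2j}$ generators of size $j$.}
Suppose that $X$ has more. Take an inclusion-maximal set $J_0$ that lies in more than $d^{2(j-|J_0|)}$ generators of size $j$. Such a set exists, since $\varnothing$ qualifies, and $j':=j-|J_0|\ge1$. Let $\cG$ be the family of the sets $J\setminus J_0$, over the generators $J\supset J_0$ of size $j$. By maximality, each set of $t\ge1$ indices lies in at most $d^{-2t}|\cG|$ members of $\cG$.

Color the indices uniformly and independently with colors in $[d]$. Let $\mu:=|\cG|d^{-j'}$. Let $\Delta$ be the sum of $d^{-|J\cup J'|}$ over the ordered pairs of intersecting members of $\cG$, including equal ones. Then
\[
\Delta\le\mu^2\sum_{t=1}^{j'}\binom{j'}{t}d^{-2t}d^{t}\le\frac{2r}{d}\,\mu^2 .
\]
Janson's inequality~\cite[Theorem 2.14]{JLR00} states that the probability that no member of $\cG$ is entirely of color $1$ is at most $e^{-\mu^2/(2\Delta)}$. This is at most $e^{-r^2/4}$, which is less than $d^{-r}$ for large $r$.

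The same bound holds if each $J\in\cG$ has its own target coloring $J\to[d]$ and we ask that no member receive its target. This is a standard coupling~\cite{McD80}. For one index $\nu$ at a time, change the target color of $\nu$ to $1$ in all the members. Given the other colors, either the event that some member receives its target does not depend on $\nu$, both before and after the change, or its probability goes from at least $1/d$ to exactly $1/d$.

Identify the colors with the $d$ variables. There are at most $d^r$ monomials of degree $j'$. By a union bound, there is a coloring under which each of them is the product of the colors of some member of $\cG$. So the polynomials $l_J$, for $J\in\cG$, span $\cP_{j'}$ when each $l_\nu$ is specialized to its color. Spanning means that some minor is non-zero, and a minor is an integer polynomial in the coefficients. Therefore, they also span $\cP_{j'}$ for our algebraically independent coefficients. It follows that
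\[
V_{J_0}=l_{J_0}\cdot\cP_{j'+(r-j)}=\sum_{J\in\cG}V_{J_0\cup J}\subseteq X .
\]
This contradicts the minimality of the generators and proves the claim. In particular, every subspace has at most $2d^{2r}$ generators.

\medskip
(i) Since $f$ is concave, it is enough to prove submodularity. Let $X,X'$ attain the minima for $v,v'$, and write $U:=U(X)$ and $U':=U(X')$. We use $X+X'$ for $v\vee v'$, and $X\cap X'$ for $v\wedge v'$. For every $e$,
\[
v_e\one\{e\notin U\}+v'_e\one\{e\notin U'\}\ge(v_e\vee v'_e)\one\{e\notin U\cup U'\}+(v_e\wedge v'_e)\one\{e\notin U\cap U'\}.
\]
Let $S_0:=(U\cap U')\setminus U(X\cap X')$. As $U(X+X')\supseteq U\cup U'$, it remains to show that
\begin{equation}\label{eq:dissipate}
c(X)+c(X')-c(X+X')-c(X\cap X')\ge\Lambda|S_0|/n .
\end{equation}
If one subspace contains the other, then both sides are $0$. Otherwise, the left-hand side is
\[
\frac{2\Lambda}{M^2}\big(\dim X-\dim(X\cap X')\big)\big(\dim X'-\dim(X\cap X')\big)\ge2\Lambda d^{-2r}.
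\]
Each $e\in S_0$ lies in $B_{J\cup J'}$ for some generators $J$ of $X$ and $J'$ of $X'$. We must have $|J\cup J'|>r$, or else $V_{J\cup J'}\subseteq X\cap X'$. Hence, $|S_0|\le(2d^{2r})^2\cdot nd^{-6r}/2=2nd^{-2r}$, which proves \eqref{eq:dissipate}.

(ii) Take $X=\sum_{\nu\in J}V_{\{\nu\}}$, and use $\dim V_{\{\nu\}}/M=r/(d+r-1)\le1/r^2$ and $\psi(t)\le2t$.

(iii) If $X=\cP_r$, then $c(X)=\Lambda$. Otherwise, $\varnothing$ is not a generator of $X$, and the claim gives $|S\cap U(X)|\le\sum_{j\ge1}d^{2j}\cdot3nd^{-3j}\le6n/d$.
\end{proof}

\subsection{The Reward Function}

Let $\mathbb K$ be the field with $nk$ elements, and fix $2n$ distinct points $a_1,\dots,a_n,a'_1,\dots,a'_n\in\mathbb K$. Consider the tree whose nodes of depth $j\in\{0,\dots,D\}$ are the sequences of $j$ polynomials over $\mathbb K$ of degree less than $b$. For each non-leaf node $\nu$ and each agent $i$, we will fix a \emph{balanced} map $\varphi_{\nu,i}:\mathbb K\to\F$, that is, one whose fibers all have the same size.

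A node $\nu$ of depth $j$ gives each agent $i$ a string $h_i(\nu)$ of $2j+1$ digits in $\F$. At the root, the string is $(0)$. At the child $(\nu,z)$ of $\nu$, it is $h_i(\nu)$ followed by $\varphi_{\nu,i}(z(a_i))$ and $\varphi_{\nu,i}(z(a'_i))$. At the leaves we drop the last digit, so that $h_i(\nu)\in\cL$. For a uniformly random child of a fixed node, the new digits of all the agents are uniform and $b$-wise independent. For a node $\nu$ of depth $j<D$, let
\[
B_\nu:=\big\{(i,u,\tau)\in E:\ \text{the first digit in which $u$ differs from $h_i(\nu)$ is digit }2j+1\big\}.
\]
A set $S\subseteq E$ is \emph{planted} at a leaf $\nu^*$ if it has at most one element for each agent $i$, and this element has label $h_i(\nu^*)$.

\begin{lemma}\label{lem:code}
The balanced maps can be chosen so that $(B_\nu)$ satisfies the hypothesis of Lemma~\ref{lem:flats}, and every planted set satisfies the conditions of Lemma~\ref{lem:flats}(iii).
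\end{lemma}

\begin{proof}
An \emph{antichain} is a set of nodes none of which is a prefix of another. It is \emph{coherent at $i$} if $\varphi_{\nu,i}(z(a_i))=\varphi_{\nu,i}(z'(a_i))$ whenever the siblings $(\nu,z)$ and $(\nu,z')$ are both prefixes of its members. Choose the balanced maps uniformly and independently. We show that, with positive probability, each antichain of $t+1$ nodes, for $1\le t\le r$, is coherent at no more than $3nk^{-t}$ agents.

The prefixes of such an antichain form a tree with $t+1$ leaves and at most $r^2$ pairs of siblings. Two distinct polynomials agree on fewer than $b$ points. So there are at most $r^2b\le nk^{-t}$ agents $i$ for which two of these siblings agree at $a_i$. For any other agent, a node with $j$ children in this tree meets its condition with probability at most $k^{-(j-1)}$. The numbers $j-1$ sum to $t$, so the antichain is coherent at that agent with probability at most $k^{-t}$. Different agents are independent. By the Chernoff bound, the count exceeds $3nk^{-t}$ with probability at most $\exp(-k^{2r}/3)$. The whole tree has at most $2(nk)^{bD}$ nodes, so there are $\exp(O(r^3k^r\log k))$ antichains to consider, and a union bound applies.

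Now suppose that $(i,u,\tau)\in B_J$. Then $J$ is an antichain, since $B_\nu\cap B_{\nu'}=\varnothing$ when $\nu$ is a proper prefix of $\nu'$. It is also coherent at $i$, since the values being compared are the same digit of $u$. For $|J|=r+1$, this gives
\[
|B_J|\le3nk^{-r}\cdot k^{2D}\Lambda=3\Lambda nk^{-r/2}\le nd^{-6r}/2 .
\]
If the element also belongs to a set $S$ planted at $\nu^*$, then $J\cup\{\nu^*\}$ is an antichain that is coherent at $i$, for the same reasons. So $|S\cap B_J|\le3nk^{-|J|}\le3nd^{-3|J|}$ for $1\le|J|\le r$.
\end{proof}

We fix such maps. We let $f$ be the function given by Lemma~\ref{lem:flats}, and $g,g_0$ those given by Lemma~\ref{lem:hide}.

\subsection{The Hidden Options}

A \emph{grid line} in direction $i$ is a set of $k$ points of $\F^n$ that differ only in coordinate $i$. We write $L(x,i)$ for the one through $x$. An \emph{option} is a vector $o\in\F^{2D}$. For $s\in\F$, let $M_s(o)\in\cL$ be given by
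\[
M_s(o)_{2j-1}:=o_{2j-1}+s\,o_{2j},\qquad M_s(o)_{2j}:=o_{2j}\qquad(j\in[D]).
\]
Draw a uniform option $o_L$ for each grid line $L$, and a uniform leaf $\nu(x)$ for each $x\in\F^n$. All these draws are independent of each other and of the secret tags. We abbreviate $h_i(\nu(x))$ as $h_i(x)$, and we define
\[
\sigma_i(x):=h_i(x)-M_{x_i}(o_{L(x,i)}),\qquad\sigma(x):=(\sigma_1(x),\dots,\sigma_n(x)).
\]

The \emph{label of option $o$ at $(x,i)$} is $M_{x_i}(o)+\sigma_i(x)=h_i(x)+M_{x_i}(o-o_{L(x,i)})$. A label $u$ is \emph{wasted} at $(x,i)$ if $u\ne h_i(x)$ and the first digit in which they differ has an odd index. This means that the elements $(i,u,\tau)$ lie in $B_\nu$ for one of the $D$ proper prefixes $\nu$ of $\nu(x)$. By looking at the first non-zero pair of digits of $o-o_L$, we see that, for a grid line $L$ in direction $i$:
\begin{equation}\label{eq:waste}
\text{if $o\ne o_L$, then the label of $o$ is wasted at $(x,i)$ for all $x\in L$ but at most one.}
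\end{equation}

\begin{lemma}\label{lem:secret}
For every grid line $L_0$ and every $V\subseteq\F^n$ with $|V|<\binom{b/2}{D-1}$, the last digit of $o_{L_0}$ is uniform and independent of $(\sigma(x))_{x\in V}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a non-trivial additive character of $\F$. If the statement fails, then by Fourier inversion there are $t\ne0$ and vectors $\alpha_{x,i}\in\F^{2D}$, equal to zero for $x\notin V$, such that
\[
\E\,\chi\Big(t\,o_{L_0,2D}+\sum_{x,i}\langle\alpha_{x,i},\sigma_i(x)\rangle\Big)\ne0 .
\]
This expectation is a product with one factor for each grid line and one for each point, so all the factors are non-zero. For a grid line $L$ in direction $i$, this means that, for every $j\in[D]$,
\begin{equation}\label{eq:lines}
\sum_{x\in L}\alpha_{x,i,2j-1}=0,\qquad\sum_{x\in L}\big(x_i\,\alpha_{x,i,2j-1}+\alpha_{x,i,2j}\big)=t\cdot\one\{L=L_0,\ j=D\}.
\end{equation}

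For a point $x$ with some non-zero coefficient, define its \emph{height} as the largest value of $\lfloor m/2\rfloor$ over the pairs $(i,m)$ with $\alpha_{x,i,m}\ne0$. Every point that has a height lies in $V$. By \eqref{eq:lines} for $L_0$ and $j=D$, some point $x_0$ has height at least $D-1$.

Let $x$ have height $j\ge1$. Given the first $j-1$ polynomials of $\nu(x)$, the digits of index less than $2j$ are fixed. The digits of index $2j$ and $2j+1$ are uniform and $b$-wise independent, and the later ones have zero coefficients. As the factor of $x$ is non-zero, more than $b$ of the coefficients $\alpha_{x,i,2j}$ and $\alpha_{x,i,2j+1}$ are non-zero, where $\alpha_{x,i,2D+1}:=0$. Hence, there are at least $b/2$ directions $i$ such that one of these two coefficients is non-zero and $L(x,i)\ne L_0$.

In each of these directions, $L(x,i)$ contains another point of height at least $j-1$. If $\alpha_{x,i,2j+1}\ne0$, this follows from the first equation in \eqref{eq:lines} for $j+1$. Otherwise, $\alpha_{x,i,2j}\ne0$. If the coefficients of index $2j-1$ and $2j$ in direction $i$ vanished at all the other points of the line, then \eqref{eq:lines} would give first $\alpha_{x,i,2j-1}=0$ and then $\alpha_{x,i,2j}=0$, a contradiction.

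Therefore, there are at least $\prod_{m=0}^{D-2}(b/2-m)$ walks of $D-1$ steps that start at $x_0$, stay in $V$, and use distinct directions. The endpoint of such a walk determines its steps up to their order. So $|V|\ge\binom{b/2}{D-1}$, a contradiction.
\end{proof}

\subsection{The Principal-Multi-Agent Instance}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We build a random instance in which some DSIC menu has reward close to $1$ and payment close to $1/10$. We then show that, with high probability, an algorithm making few queries has utility below $0.45$.

\paragraph{Construction.}
Let $\zeta:=1/n^2$. The outcomes are $\mathbf 0$, the products $(u,\tau)$, and one \emph{certificate} $[s,o,u]$ for each $s\in\F$, option $o$, and label $u$. The certificates are unit vectors in additional coordinates, which $g$ ignores. Every agent has the following types.
\begin{itemize}
\item For $s\in\F$, the type $(s,\mathrm{low})$ can yield any product of its choice, with certainty and at no cost.
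\item For $s\in\F$, the type $(s,\mathrm{high})$ has an action $(o,u,\tau)$ for each option, label, and tag. The action costs $1/(5n)$. It yields the certificate $[s,o,u]$ with probability $\zeta$, and the product $(u,\tau)$ otherwise.
\item For each certificate, there is a \emph{blocker} type that can yield it with certainty and at no cost.
\item For each option $o$, there is a \emph{collector} type that can yield any certificate $[s,o,u]$ of its choice, with certainty and at no cost.
\end{itemize}
All the other actions of a type, including the null one, cost $0$ and yield $\mathbf 0$. The types $(s,\mathrm{low})$ and $(s,\mathrm{high})$ are \emph{regular}, and $s$ is their \emph{position}. The positions of a regular profile form a point $x\in\F^n$, and those of a regular $\vtheta_{-i}$ determine a grid line $L$ in direction $i$.

The prior is proportional to the following weights. Each regular profile has weight $1$. A profile $(\theta,\vtheta_{-i})$ with $\vtheta_{-i}$ regular has weight $\zeta$ in two cases:
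\begin{itemize}
\item $\theta$ is a collector;
\item $\theta$ is the blocker of $[s,o,u]$, and $u$ is \emph{not} the label of $o$ at $(x,i)$, where $x\in L$ has $x_i=s$.
\end{itemize}
All the remaining profiles have weight $0$.

The total weight does not depend on $\sigma$. The non-regular profiles have total probability at most $nk^r\zeta=o(1)$, so $\lambda$ is $o(1)$-close to the uniform distribution on regular profiles, which is a product distribution. A query to the prior oracle can be answered by reading $\sigma(x)$ for at most one point $x$. The same holds for a sample: when the sample contains a blocker, one first draws $(i,\vtheta_{-i},s,o)$ uniformly, and then reads $\sigma(x)$ to draw $u$.

We have $|I|=n^{\Theta(1)}$ and $\log n=\Theta(D\log D)$. Hence,
\[
B:=\binom{b/2}{D-1}-1=n^{\Theta(D)}=|I|^{\Theta(\log|I|/\log\log|I|)} .
\]

\paragraph{Completeness.}
Consider the following menu $\Gamma$. If $\vtheta_{-i}$ is regular, then agent $i$ is paid $1/(5n\zeta)$ for each of the $k$ certificates $[x_i,o_L,h_i(x)]$ with $x\in L$, and nothing for the other outcomes. If $\vtheta_{-i}$ is not regular, then agent $i$ is paid nothing. The scheme of an agent does not depend on their own report, so $\Gamma$ is DSIC for any choice of IC recommendations.

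At a regular profile with positions $x$, each agent $i$ is told to make the product with label $h_i(x)$ and the secret tag. High types are told to use the option $o_{L(x,i)}$. These recommendations are IC.

When $\vtheta_{-i}$ is regular, the only paid types of positive probability are the $k$ high types, who get $1/(5n)$ in expectation, and the collector of $o_L$, who gets $1/(5n\zeta)$. There are $n(2k)^{n-1}$ such lines, and the total weight is at least $(2k)^n$. So $P_\Gamma\le(k+1)/(10k)=1/10+o(1)$.

At a regular profile, the products that are realized form a set $S$ planted at $\nu(x)$. All its elements are secretly tagged, and $\E|S|=(1-\zeta)n$. By Lemmas~\ref{lem:hide}(ii) and~\ref{lem:flats}(iii), $R_\Gamma\ge0.99-o(1)$. Thus, for large $D$,
\begin{equation}\label{eq:target}
(1-1/e)R_\Gamma-P_\Gamma-1/20>0.47 .
\end{equation}

\paragraph{Soundness.}
Fix the instance and any DSIC menu. Consider a line $(i,\vtheta_{-i})$ with $\vtheta_{-i}$ regular and grid line $L$. Call a certificate $[s,o,u]$ \emph{useful} if $o\ne o_L$ and $u$ is not wasted at $(x,i)$, where $x\in L$ has $x_i=s$. To each useful certificate we assign a type of positive probability that can yield it. This is its blocker if $u$ is not the label of $o$ at $(x,i)$, and the collector of $o$ otherwise. By \eqref{eq:waste}, distinct useful certificates are assigned distinct types.

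Let $\mathcal U_s$ be the event that, upon the report $(s,\mathrm{high})$, the agent is recommended an action $(o,u,\tau)$ such that $[s,o,u]$ is useful. Since the recommendation has non-negative utility, on this event the scheme $p_i$ satisfies
\begin{equation}\label{eq:ir}
p_i(u,\tau)+\zeta\,p_i[s,o,u]\ge\frac1{5n}.
\end{equation}
The expected payment to a type is at least its utility, and hence at least what it gets from any deviation. The type $(s,\mathrm{low})$ can report $(s,\mathrm{high})$ and then yield the recommended product. The type assigned to a useful certificate $[s,o,u]$ can report $(s,\mathrm{high})$ and then yield that certificate. These types have weights $1$ and $\zeta$, respectively. Taking the expectation of \eqref{eq:ir} on $\mathcal U_s$, the weighted payments to $(s,\mathrm{low})$ and to the types assigned to the useful certificates with position $s$ sum to at least $\Pr[\mathcal U_s]/(5n)$. The type $(s,\mathrm{high})$ is also paid at least $\Pr[\mathcal U_s]/(5n)$. Altogether, the weighted payments to agent $i$ on this line are at least
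\begin{equation}\label{eq:rent}
\frac{2}{5n}\sum_{s\in\F}\Pr[\mathcal U_s]\ \ge\ \frac1{en}\sum_{s\in\F}\Pr[\mathcal U_s].
\end{equation}

Now consider a regular profile with positions $x$, and let $S$ be the set of realized products. We use $1-e^{-t}\le1-2/e+t/e$, together with Lemma~\ref{lem:flats}(ii) for the $D$ proper prefixes of $\nu(x)$. Since $2\Lambda D/r^2=o(1)$, we get
\[
g_0(\one_S)\le1-\frac2e+o(1)+\frac1{en}\,\big|\{i:\ i\text{ yields a product whose label is not wasted at }(x,i)\}\big| .
\]
An agent counted on the right is of one of three kinds: a low type, a high type for whom $\mathcal U_{x_i}$ occurs, or a high type who is recommended the option $o_{L(x,i)}$. On average, half of the agents are low. The contribution of the second kind is canceled by the payments in \eqref{eq:rent}. The non-regular profiles add $o(1)$ to the expected reward. So the utility of the menu is at most
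\begin{equation}\label{eq:sound}
1-\frac2e+\frac1{2e}+o(1)+\gamma_1+\gamma_2 .
\end{equation}
Here $\gamma_1$ and $\gamma_2$ are probabilities at a uniformly random regular profile. The first is the probability that a uniformly random agent $i$ is recommended the option $o_{L(x,i)}$. The second is the probability that $g\ne g_0$ at the realized outcomes.

Finally, consider an algorithm making at most $B$ queries. Fix its random choices, the secret tags, and a regular reported profile. A transcript of the run reads $\sigma$ on a set $V$ of at most $B$ points, and the event that this transcript occurs depends only on $(\sigma(x))_{x\in V}$. By Lemma~\ref{lem:secret}, given the transcript, the last digit of each hidden option is uniform. So the expectation of $\gamma_1$ over the instance and the seed is at most $1/k$. By \eqref{eq:detect}, that of $\gamma_2$ is at most $(B+1)e^{-\delta n/12}=o(1)$.

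We have $1-3/(2e)<0.449$. By Markov's inequality, \eqref{eq:sound} is below $0.45$ with probability $1-o(1)$. By \eqref{eq:target}, for every large $D$ there is an instance on which the algorithm succeeds with probability less than $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first describe the implementation, and then we bound the utility.

\paragraph{Implementation.}
The seed has one independent block for each round. In round $s$, every profile uses the same block to sample the expression in Lemma~\ref{lem:relax}(i). Each maximization of \eqref{eq:J} is a feasible linear program of polynomial size whose objective is bounded above, and we solve it with a fixed deterministic algorithm. Thus, the individual menu of a line is determined by the line and the seed. It does not depend on the report of the agent to whom it is offered, so the menu is DSIC for every seed.

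Suppose that we want the selections of the first $s$ rounds on the lines containing a profile $\vtheta$. We need the estimates $\hat w^1,\dots,\hat w^s$ at the profiles in $\supp(\lambda)$ that differ from $\vtheta$ in at most one coordinate. There are at most $n|\Theta|$ such profiles. At each of them, the estimates are computed from the selections of the first $s-1$ rounds on the lines containing it. This is a recursion with depth $HT=H^2Q$, branching factor $n|\Theta|$, and polynomial work per call. The estimates are kept at a fixed polynomial precision, so the bit lengths do not grow with $s$. Finally, $Q=O(\log|I|/\log\log|I|)$.

\paragraph{Sampling errors.}
From now on, $\E$ denotes the expectation over $\vtheta\sim\lambda$, and we drop the argument $\vtheta$. Let $\epsilon_s:=\E\|\hat w^s-\nabla G_{\vtheta}(\tilde x^s)\|_1$ and $\rho:=1/(n\ell H)$. The point $\tilde x^s$ is determined by the earlier blocks of the seed. By Hoeffding's inequality, with $O(\rho^{-2}\log(2/(\delta\rho)))$ samples, each entry of each estimate has error above $\rho/2$ with probability at most $\delta\rho/2$. The exponentially small bias due to finite precision is included in this error.

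By Markov's inequality, with probability at least $1-\delta$, the tuples $(s,i,a,\vtheta)$ with such an error have measure at most $\rho/2$, where $(s,i,a)$ is uniform and $\vtheta\sim\lambda$. In this case, the average error is at most $\rho$, and
\begin{equation}\label{eq:err}
\eta\sum_{s=1}^{HT}\epsilon_s\le n\ell\rho=1/H .
\end{equation}
We fix a seed satisfying \eqref{eq:err}.

\paragraph{Progress in one round.}
Let $G_s:=\E\,G_{\vtheta}(x^s)$, with $G_{-1}:=G_0$. Let $\tilde G_s:=\E\,G_{\vtheta}(\tilde x^s)$ and $C_s:=\E\sum_i\pay_{\theta_i}(z^s_{(i,\vtheta_{-i})})$. Each row of $x^{HT}$ is a distribution over actions, so Lemma~\ref{lem:relax} gives $0\le G_0\le\dots\le G_{HT}\le1$.

Put $\bar\xi^s:=\xi^s\wedge(Q\xi^{s-1}+Q^{-Q}\one)$. The point $x^{s-1}+\eta\bar\xi^s$ lies below both $x^s$ and $\tilde x^s$. Since $G_{\vtheta}$ is increasing and its gradient is non-increasing,
\begin{equation}\label{eq:gain}
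\E\langle\hat w^s,\bar\xi^s\rangle\le(G_s-G_{s-1})/\eta+\epsilon_s .
\end{equation}
Moreover, $G_{\vtheta}$ is concave along the direction $\xi^{s-1}\ge0$, its partial derivatives are at most $1$, and $n\ell Q^{-Q}\le1$. Therefore,
\begin{equation}\label{eq:extra}
\tilde G_s\le G_{s-1}+Q\,(G_{s-1}-G_{s-2})+\eta .
\end{equation}

\paragraph{Progress in one phase.}
Fix a DSIC menu $\Gamma$ and a phase $h$. In this step, the sums over $s$ range over the rounds of phase $h$. Let $W_{i,a}(\vtheta)$ be the sum of the estimates $\hat w^s_{i,a}(\vtheta)$ of the phase, with the $Q$ largest ones left out. For every $\pi\ge0$, we have $W_{i,a}\ge\sum_s\min\{\pi,\hat w^s_{i,a}\}-Q\pi$. Given $\vtheta$ and $\va$, we use the numbers $\pi_i$ of Lemma~\ref{lem:relax}(iii) for the distributions $F_{i,\theta_i,a_i}$, and we get
\begin{equation}\label{eq:bench}
\sum_iW_{i,a_i}(\vtheta)\ge\sum_s\Big(R_{\vtheta,\va}-G_{\vtheta}(\tilde x^s)-\|\hat w^s-\nabla G_{\vtheta}(\tilde x^s)\|_1\Big)-Q .
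\end{equation}

On each line $(i,\vtheta_{-i})$, the menu $\Gamma$ gives a point of $K_i$, by Lemma~\ref{lem:menus}(i). Apply Lemma~\ref{lem:leader} with this point, taking as the initial vector the one of the round preceding the phase. Multiply by the probability of $\vtheta_{-i}$, and sum over all the lines. Bound the right-hand side by averaging \eqref{eq:bench} over $\vtheta\sim\lambda$ and over the recommendations $\va$ of $\Gamma$. This gives
\[
\sum_s\big(\beta_h\,\E\langle\hat w^s,\bar\xi^s\rangle-C_s\big)\ge\beta_h\Big(\sum_s\big(R_\Gamma-\tilde G_s-\epsilon_s\big)-Q\Big)-T\,P_\Gamma .
\]
We multiply by $\eta$ and apply \eqref{eq:gain} and \eqref{eq:extra}. We also use $G_{s-1}\le G_{hT}$, $\eta T=1/H$, $\beta_h\le1$, and $\beta_{h+1}=\beta_h(1+1/H)$. We obtain
\begin{equation}\label{eq:phase}
\beta_{h+1}G_{hT}-\beta_hG_{(h-1)T}-\eta\sum_sC_s\ \ge\ \frac{\beta_hR_\Gamma-P_\Gamma}{H}-\Delta_h,
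\end{equation}
where
\[
\Delta_h:=\eta Q+\eta\sum_s\big(2\epsilon_s+Q(G_{s-1}-G_{s-2})+\eta\big).
\]
Neither $\Delta_h$ nor the left-hand side depends on $\Gamma$, and \eqref{eq:phase} also holds for a menu that never pays. So we may replace $\beta_hR_\Gamma-P_\Gamma$ with its positive part.

\paragraph{Putting all together.}
By \eqref{eq:err} and $\eta Q=1/H^2$, we have $\sum_h\Delta_h\le1/H+2/H+1/H^2+\eta\le4/H$. Moreover, $\beta_{H+1}=1$, and $\beta_{H+1-j}\ge e^{-j/H}\ge e^{-t}-1/H$ for $t\in[(j-1)/H,j/H]$. Summing \eqref{eq:phase} over the phases and using the integral in \eqref{eq:phi}, we get
\[
G_{HT}-\eta\sum_{s=1}^{HT}C_s\ \ge\ \frac1H\sum_{h=1}^H(\beta_hR_\Gamma-P_\Gamma)_+-\frac4H\ \ge\ \Phi(R_\Gamma,P_\Gamma)-\frac5H .
\]
If the actions were drawn independently from the rows of $x^{HT}$, then the expected reward would be at least $G_{HT}$, by Lemma~\ref{lem:relax}(ii). The last step of the algorithm lowers this reward by at most $n\epsilon'$, and it pays at most $\eta\sum_sC_s+n\epsilon'$. Since $2n\epsilon'=1/H$, the utility is at least $\Phi(R_\Gamma,P_\Gamma)-6/H\ge\Phi(R_\Gamma,P_\Gamma)-\epsilon$.
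\end{proof}

\section{Proofs Omitted from Section~\ref{sec:poly}}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
There are $|\supp(\lambda)|$ profiles, at most $n\,|\supp(\lambda)|$ lines, and $H^2Q$ rounds. So Algorithm~\ref{alg:main} can be run in full in polynomial time, and Theorem~\ref{thm:main} applies to its output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
We run Algorithm~\ref{alg:main} with a single line for each agent and a single state. In round $s$, one point $z^s_i\in K_i$ is selected for agent $i$. The vectors $\xi^s$, $x^s$, and $\tilde x^s$ are now indexed by $N\times\Theta\times A$, and they are defined by the same formulas. For such a vector $x$, let
\[
\mu_i(x):=\sum_{\theta,a}\lambda_i(\theta)\,x_{i,\theta,a}\,F_{i,\theta,a},\qquad\bar G(x):=G(\mu(x)).
\]
The number $\hat w^s_{i,\theta,a}$ is an estimate of $\langle\nabla_iG(\mu(\tilde x^s)),F_{i,\theta,a}\rangle$. The selection for agent $i$ uses the weights $\beta_h\lambda_i(\theta)\hat w^s_{i,\theta,a}$ and the cost $\sum_\theta\lambda_i(\theta)\pay_\theta(z)$. The whole process takes polynomial time.

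We check that the steps of Appendix~\ref{app:main} apply. Let $G_s:=\bar G(x^s)$ and $\tilde G_s:=\bar G(\tilde x^s)$. Let $\epsilon_s$ be the sum of the absolute estimation errors, each weighted by $\lambda_i(\theta)$. Then \eqref{eq:err} holds as before. The derivative of $\bar G$ in $x_{i,\theta,a}$ is $\lambda_i(\theta)\langle\nabla_iG,F_{i,\theta,a}\rangle$. These derivatives are non-negative and non-increasing, and they sum to at most $n\ell$. This gives \eqref{eq:gain} and \eqref{eq:extra}. Lemma~\ref{lem:relax}(iii) holds for every $\mu$, so \eqref{eq:bench} holds for all $\vtheta$ and $\va$, with $\bar G(\tilde x^s)$ in place of $G_{\vtheta}(\tilde x^s)$ and $\hat w^s_{i,\theta_i,a}$ in place of $\hat w^s_{i,a}(\vtheta)$.

Let $\Gamma$ be a BIC menu. Drawing $\vtheta_{-i}$ from the prior gives a truthful individual menu for agent $i$, and hence a point of $K_i$. By independence, this point reproduces the joint distribution of the type and the recommendation of agent $i$ under $\Gamma$, as well as their expected payment. Applying Lemma~\ref{lem:leader} with these $n$ points gives \eqref{eq:phase}.

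Finally, suppose that each agent $i$ draws a type from $\lambda_i$ and then an action from $x^{HT}_{i,\theta_i}$. The outcomes are then independent, with distributions $\mu_i(x^{HT})$. By Lemma~\ref{lem:relax}(ii), the expected reward is at least $G_{HT}$, and in particular $G_{HT}\le1$. The last step of Appendix~\ref{app:main} is unchanged, which concludes the proof.
\end{proof}

\end{document}
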